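\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\op}{\mathcal{O}_P}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\llb}{\mathcal{L}}
\newcommand{\mmp}{\mathfrak{m}_P}
\newcommand{\ww}{\omega}
\newcommand{\pum}{\mathbb{P}^1}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem*{main}{Theorem}

\begin{document}

\title[A Short Proof of Max Noether's Theorem]{A Short Proof of Max Noether's Theorem\\ for Singular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Max Noether, the canonical ring of a smooth nonhyperelliptic curve is generated in degree one. Gagliardi and Martins, completing a series of works, extended this to all integral curves by studying the semigroups of values of the singularities. We give a short proof of their theorem from duality and linear algebra. It treats all degrees at once, works in any characteristic, and assumes neither the smooth nor the Gorenstein case.
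\end{abstract}

\maketitle

\section*{Introduction}

Max Noether showed in \cite{N} that smooth canonical curves are projectively normal. A standard proof goes through Castelnuovo's bound \cite[pp.~113--117]{ACGH}. Together with Rosenlicht's work \cite{R} on the canonical map, it also covers Gorenstein curves.

\medskip
If the dualizing sheaf $\ww$ is not invertible, the question is posed for the sheaves $\ww^n:={\rm Sym}^n\ww/{\rm Torsion}$, and it was answered in stages. Building on his study of canonical models with Kleiman \cite{KM}, Martins \cite{Mt} treated nearly Gorenstein curves, and curves whose non-Gorenstein points have one branch. Contiero, Feital and Martins \cite{CFM} allowed two branches. Gagliardi and Martins \cite{GM} removed the restriction and obtained the following statement.

\begin{main}
Let $C$ be a complete integral curve over an algebraically closed field, and let $\ww$ be its dualizing sheaf. If $C$ is not hyperelliptic, then
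$$
{\rm Sym}^nH^0(C,\ww)\longrightarrow H^0(C,\ww^n)
$$
is surjective for all $n\geq 1$.
\end{main}

Their proof, the only one we know of in this generality, is spread over \cite{Mt,CFM,GM}. It takes the Gorenstein case as known and resolves the non-Gorenstein points one at a time, with separate arguments when the resolved curve is hyperelliptic or has small genus. At each point, the missing sections are produced from explicit chains in the canonical ideal of the semigroup of values.

\medskip
The proof below needs none of this. If multiplication by $H^0(\ww)$ fails to be surjective, duality yields a space of pairs of rational functions, and we count their $2\times2$ determinants twice. The first count shows that $\ww$ is invertible, which settles every non-Gorenstein curve. The second produces a double cover of $\pum$. Apart from duality, all we use about a singular point is Nakayama's lemma.

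\medskip
Several ingredients are borrowed. Encoding a failure of surjectivity in a rank two extension is the method of Green and Lazarsfeld \cite{GL} for smooth curves. For line bundles on smooth complex curves, Proposition \ref{key} is essentially due to Green \cite[\S4.b]{Gr}. Our counts rest on Hopf's inequality, which Kempf and Eisenbud, Harris, Koh and Stillman used to prove Clifford's theorem for singular curves; see \cite[App.]{EKS} and \cite[Lem.~3.1]{KM}. Its equality case is the linear Vosper theorem of Bachoc, Serra and Z\'emor \cite{BSZ}. We reprove both, using the filtration by values as in Bachoc, Couvreur and Z\'emor \cite[\S4]{BCZ}. What we believe to be new is Step~2: the extension splits locally even at a non-Gorenstein point, and a local splitting bounds the number of generators of the stalk.

\medskip
Section \ref{setup} fixes notation and Section \ref{proof} proves the Theorem. In Section \ref{char} we determine all globally generated torsion-free sheaves of rank one for which multiplication by $H^0(\ww)$ is not surjective.

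\section{Setup}\label{setup}

Throughout, $C$ is a complete integral curve of arithmetic genus $g$ over an algebraically closed field $k$, with structure sheaf $\oo$ and function field $K$. Points are closed, $\mmp$ is the maximal ideal of $\op$, and dimensions and spans are over $k$. We call $C$ \emph{hyperelliptic} if it has a morphism of degree $2$ onto $\pum$.

\subsection{Fractional Ideals and Duality}

A \emph{fractional ideal} is a nonzero coherent subsheaf of the constant sheaf $K$. Every torsion-free sheaf of rank one is isomorphic to a fractional ideal, and we regard $\ww$ as one. The product $\fff\G$ in $K$ is $\fff\otimes\G$ modulo torsion, and the $n$-th power of $\ww$ in $K$ is the sheaf $\ww^n$ of the Theorem. The fractional ideal $(\G:\fff)=\mathcal{H}om(\fff,\G)$ has stalks $\{t\in K\mid t\fff_P\subset\G_P\}$.

\medskip
We use duality in the following standard form. One has $(\ww:\ww)=\oo$, and there are isomorphisms, functorial in the fractional ideal $\G$,
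\begin{equation}\label{dual}
H^i\big((\ww:\G)\big)\cong H^{1-i}(\G)^*\qquad (i=0,1).
\end{equation}
Indeed, $\mathcal{H}om(\ww,\ww)=\oo$ and $\mathcal{E}xt^1(\G,\ww)=0$ by \cite[Thm.~3.3.10]{BH}. So the left side of \eqref{dual} is ${\rm Ext}^i(\G,\ww)$, and \eqref{dual} is Serre duality \cite[Thm.~III.7.6]{H}. In particular $h^0(\ww)=g$, $h^1(\ww)=1$ and $\deg\ww=2g-2$.

\medskip
As the constant sheaf $K$ is flasque, $H^1(\G)$ is the cokernel of $K\to\bigoplus_PK/\G_P$. Thus a class in $H^1(\G)$ is given by a family $(\xi_P)$ of rational functions, almost all zero. It vanishes if and only if some $t\in K$ satisfies $t-\xi_P\in\G_P$ for all $P$.

\subsection{Products of Subspaces}

Let $U,W\subset K$ be nonzero subspaces of finite dimension, and let $UW$ be the span of the products of their elements. Fix the valuation $v$ of a smooth point of $C$. Since its residue field is $k$, the space $U$ has a basis $u_0,\ldots,u_a$ with $v(u_0)>\cdots>v(u_a)$. The least value of $v$ on $\langle u_0,\ldots,u_i\rangle W$ is $v(u_i)+\min v(W)$, so
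\begin{equation}\label{chain}
u_0W\subsetneq\langle u_0,u_1\rangle W\subsetneq\cdots\subsetneq\langle u_0,\ldots,u_a\rangle W=UW.
\end{equation}
This proves \emph{Hopf's inequality}
\begin{equation}\label{hopf}
\dim UW\geq\dim U+\dim W-1.
\end{equation}
We recall from \cite[p.~536]{EKS} a first consequence, with its proof.

\begin{lem}\label{gen}
If $g\geq1$, then $\ww$ is globally generated.
\end{lem}

\begin{proof}
Let $\G\subset\ww$ be generated by $H^0(\ww)$, and set $U:=H^0((\ww:\G))$. Then $1\in U$ and $UH^0(\ww)\subset H^0(\ww)$, so $h^1(\G)=\dim U=1$ by \eqref{dual} and \eqref{hopf}. Hence $\chi(\G)=g-1=\chi(\ww)$, and the finite length sheaf $\ww/\G$ is zero.
\end{proof}

\section{Proof of the Theorem}\label{proof}

We reduce the Theorem to a statement about a single multiplication map.

\begin{prop}\label{key}
Let $\fff$ be a fractional ideal generated by $V:=H^0(\fff)$, and set $r:=\dim V-1$. If $H^0(\ww)V\neq H^0(\ww\fff)$, then $r\geq2$ and $\fff\cong\phi^*\oo_{\pum}(r)$ for some finite morphism $\phi:C\to\pum$.
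\end{prop}

\begin{proof}[Proof of the Theorem, granting Proposition \ref{key}]
If $g=0$, then $C\cong\pum$ and $H^0(\ww^n)=0$. So let $g\geq1$. By induction, it is enough to show that $H^0(\ww)H^0(\ww^n)=H^0(\ww^{n+1})$ for all $n\geq1$. Suppose this fails for some $n$. By Lemma \ref{gen}, the proposition applies to $\fff=\ww^n$, so $\ww^n\cong\phi^*\oo_{\pum}(r)$ with $r=h^0(\ww^n)-1\geq 2$. Then $\ww$ is invertible, being a factor of an invertible fractional ideal. Repeated use of \eqref{hopf} gives $r\geq n(g-1)$. Therefore
$$
r\deg\phi=\deg\ww^n=n(2g-2)\leq 2r.
$$
If $\deg\phi=1$, then $\phi$ is an isomorphism because $\pum$ is normal, contrary to $g\geq1$. So $\deg\phi=2$ and $C$ is hyperelliptic, a contradiction.
\end{proof}

We now prove Proposition \ref{key}, in three steps.

\medskip
\noindent{\bf Step 1: Global Part.} Take a nonzero linear form $\xi$ on $H^0(\ww\fff)$ which vanishes on $H^0(\ww)V$. Since
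$$
(\ww:\ww\fff)=((\ww:\ww):\fff)=(\oo:\fff),
$$
duality turns $\xi$ into a nonzero class in $H^1((\oo:\fff))$. Represent it by a family $(\xi_P)$. For $f\in V$, the map $\ww\to\ww\fff$ given by multiplication by $f$ is dual to the map $(\oo:\fff)\to\oo$ given by multiplication by $f$. As $\xi$ vanishes on $fH^0(\ww)$, the class of $(f\xi_P)$ in $H^1(\oo)$ is zero. In other words, the first projection maps
$$
H:=\{(f,t)\in V\times K\mid t-f\xi_P\in\op\ \text{for all}\ P\}\subset K^2
$$
onto $V$. The kernel is $0\times H^0(\oo)=0\times k$, so $\dim H=r+2$. (This is the space of sections of the extension of $\fff$ by $\oo$ defined by $\xi$, and $\xi_P$ is a splitting at $P$.)

\medskip
The space $H$ has two further properties. First,
\begin{equation}\label{line}
\text{no subspace of $H$ contained in a $K$-line of $K^2$ projects onto $V$.}
\end{equation}
Indeed, such a line would be spanned by some $(1,t)$, and then $f(t-\xi_P)\in\op$ for all $f\in V$ and all $P$. Since $V$ generates $\fff$, we would get $t-\xi_P\in(\oo:\fff)_P$ for all $P$, that is, $\xi=0$.

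Second, for $s=(f,t)$ and $s'=(f',t')$ in $H$, and for every $P$,
\begin{equation}\label{det}
s\wedge s':=ft'-f't=f\,(t'-f'\xi_P)-f'\,(t-f\xi_P)\in\fff_P.
\end{equation}
Hence $s\wedge s'\in V$.

\medskip
To count these determinants, let $E\subset H$ be a subspace projecting onto $V$, and let $D(E)\subset V$ be the span of all $s\wedge s'$ with $s,s'\in E$. Given $0\neq s\in E$, set
\begin{equation}\label{UW}
U:=\{u\in K\mid us\in E\}\qquad\text{and}\qquad W:=\{s\wedge s'\mid s'\in E\}.
\end{equation}
The map $s'\mapsto s\wedge s'$ on $E$ has kernel $Us$, so $\dim U+\dim W=\dim E$. We have $1\in U$, and $W\neq0$ by \eqref{line}. Also $UW\subset D(E)$, because $u(s\wedge s')=(us)\wedge s'$. Thus \eqref{hopf} gives
\begin{equation}\label{count}
\dim E-1\leq\dim UW\leq\dim D(E).
\end{equation}

\medskip
\noindent{\bf Step 2: Local Part.} We show that $\fff$ is invertible. For a point $P$, set
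$$
E_P:=\{(f,t)\in H\mid t-f\xi_P\in\mmp\}.
$$
We may add any constant to $t$, and $\op=k\oplus\mmp$, so $E_P$ projects isomorphically onto $V$. By \eqref{det}, we have $D(E_P)\subset V\cap\mmp\fff_P$. As $V$ maps onto $\fff_P/\mmp\fff_P$, inequality \eqref{count} for $E=E_P$ yields
$$
r\leq\dim(V\cap\mmp\fff_P)=r+1-\dim(\fff_P/\mmp\fff_P).
$$
By Nakayama's lemma, $\fff_P$ is principal, and $\dim(V\cap\mmp\fff_P)=r$. Note that the Theorem is now proved for non-Gorenstein curves, on which no $\ww^n$ is invertible.

\medskip
\noindent{\bf Step 3: Combinatorial Part.} It remains to find $\phi$. Fix a point $P$. By \eqref{line}, $\dim E_P\geq 2$, that is, $r\geq1$. So there is $s=(f,t)\in E_P$ with $0\neq f\in\mmp\fff_P$. Form $U$ and $W$ as in \eqref{UW} with this $s$, but now for $E=H$. Then
$$
\dim U+\dim W=r+2\qquad\text{and}\qquad UW=V,
$$
the latter by \eqref{count}, since $UW\subset V$ and $\dim V=r+1$.

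By \eqref{det} and the choice of $s$, we have $W\subset V\cap\mmp\fff_P$, so $\dim W\leq r$. By \eqref{line}, the projection $Uf$ of $Us$ is a proper subspace of $V$, so $\dim U\leq r$. Hence $U$ and $W$ both have dimension at least $2$, and $r\geq2$. Lemma \ref{vosper} below gives
$$
V=h\langle1,x,\ldots,x^r\rangle
$$
for some $h\in K^*$ and $x\in K\setminus k$.

At any point $Q$, the stalk $\fff_Q$ is principal and generated by $V$, so it is generated by one of the $hx^i$. Dividing $hx^{i+1}$ or $hx^{i-1}$ by this generator, we see that $x\in\oo_Q$ or $x^{-1}\in\oo_Q$. Thus $x$ defines a finite morphism $\phi:C\to\pum$. Moreover, $\fff$ is generated by $h$ where $x$ is regular, and by $hx^r$ where $x^{-1}$ is regular. So $\fff\cong\phi^*\oo_{\pum}(r)$. The proposition, and with it the Theorem, therefore follow from the equality case of \eqref{hopf}.

\begin{lem}[cf.\ \cite{BSZ,BCZ}]\label{vosper}
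Let $U,W\subset K$ be subspaces of dimensions $a+1$ and $b+1$, with $a,b\geq1$. If $\dim UW=a+b+1$, then $UW=h\langle1,x,\ldots,x^{a+b}\rangle$ for some $h\in K^*$ and $x\in K\setminus k$.
\end{lem}

\begin{proof}
Each inclusion in \eqref{chain} must have codimension one. Set $x:=u_0/u_1$. Then $v(x)>0$, so $x$ is transcendental over $k$, and $\dim(W+xW)=\dim W+1$. Let
$$
W_j:=\{w\in K\mid w,xw,\ldots,x^jw\in W\}.
$$
Then $W_0=W$, and $W_{j+1}$ is the kernel of the map $W_j\to(W+xW)/W$ given by multiplication by $x^{j+1}$. The target has dimension one, so $W_b$ contains some $w\neq0$. Hence $W=w\langle1,x,\ldots,x^b\rangle$.

The basis $wx^b,wx^{b-1},\ldots,w$ of $W$ has decreasing values, and the ratio of its first two elements is again $x$. So the same argument, with $U$ and $W$ exchanged, gives $U=u\langle1,x,\ldots,x^a\rangle$ for some $u\neq0$. Take $h:=uw$.
\end{proof}

\section{Characterizing the Exceptions}\label{char}

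The condition found in Proposition \ref{key} is also sufficient.

\begin{thm}\label{iff}
Let $\fff$ be a globally generated fractional ideal on $C$, and set $r:=h^0(\fff)-1$. The following are equivalent:
\begin{itemize}
\item[(i)] $H^0(\ww)\otimes H^0(\fff)\to H^0(\ww\fff)$ is not surjective;
\item[(ii)] $r\geq2$ and $\fff\cong\phi^*\oo_{\pum}(r)$ for some finite morphism $\phi:C\to\pum$.
\end{itemize}
\end{thm}

\begin{proof}
Only (ii)$\Rightarrow$(i) is left. Say $\phi$ has degree $d$ and is given by $x\in K$. We may assume $\fff=\llb^r$, where $\llb:=\oo+x\oo\cong\phi^*\oo_{\pum}(1)$. Then $H^0(\fff)=\langle1,x,\ldots,x^r\rangle$. By Riemann--Roch and \eqref{dual}, $h^0(\ww\llb^j)=g-1+jd$ for $j\geq1$. Set $A:=H^0(\ww)$. As $A+xA\subset H^0(\ww\llb)$, we have $\dim((A+xA)/A)\leq d-1$. Hence
$$
\dim(A+xA+\cdots+x^rA)\leq g+r(d-1)<g-1+rd=h^0(\ww\fff).\qedhere
$$
\end{proof}

This recovers the equivalences of \cite[\S3]{GM} that concern multiplication maps.

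\begin{coro}
If $g\geq3$, the following are equivalent:
\begin{itemize}
\item[(i)] $C$ is not hyperelliptic;
\item[(ii)] ${\rm Sym}^nH^0(\ww)\to H^0(\ww^n)$ is surjective for all $n\geq1$;
\item[(iii)] ${\rm Sym}^2H^0(\ww)\to H^0(\ww^2)$ is surjective.
\end{itemize}
\end{coro}

\begin{proof}
The Theorem gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If $\phi:C\to\pum$ has degree $2$, then $\ww\cong\phi^*\oo_{\pum}(g-1)$ by \cite[Prp.~2.6]{KM}, so (iii) fails by Theorem \ref{iff}.
\end{proof}

The bound on the genus is needed for (iii)$\Rightarrow$(i): if $g=2$, then $r=1$ for $\fff=\ww$, so (iii) holds for hyperelliptic curves as well.

\end{document}
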